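\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}

\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\begin{trivlist}
\item[\hskip \labelsep {\bf Remark}]}{\end{trivlist}}

\begin{document}
\title[Convexity preserving models]{An elementary approach to convexity
preserving jump-diffusion models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ekstr\"om and Tysk showed that the generator of a convexity preserving
jump-diffusion model is locally convexity preserving, and that the
generator has this property precisely when its diffusion part and its
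jump part both have it. We give a short proof based on It\^o's formula
and two explicit families of contracts. No theory for the pricing
equation is needed. We also give a self-contained proof of their result
that, in a wide class of models with several assets, preservation of
convexity forces the coefficients to be linear.
\end{abstract}

\maketitle

\section{Introduction}

In a convexity preserving model, a European option with a convex pay-off
has at every earlier date a price which is convex in the current stock
prices. Such models are of interest because their prices can be
compared: an agent who overestimates the volatility will also
overestimate the value of a convex claim.

Martingale diffusions on the line preserve convexity, see \cite{BGW},
\cite{EKJPS} and \cite{H}, and \cite{BLU} for a recent elementary proof.
For diffusions in several dimensions the property is rare \cite{EJT},
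and necessary and sufficient conditions are found in \cite{JT} and
\cite{LM}. Models with jumps are treated in \cite{ET1} in one dimension
and in \cite{ET} in any dimension, and fully nonlinear
integro-differential equations in \cite{BG}.

Our subject is the main theorem of Ekstr\"om and Tysk
\cite[Theorem~4.2]{ET}. It is phrased in terms of the \emph{locally
convexity preserving} (LCP) operators of Janson and Tysk \cite{JT}. If
$\M=\A+\B$ is the generator of the model, split into a diffusion part
and a jump part, then
\[
\mbox{convexity is preserved}\implies\mbox{$\M$ is LCP}\iff
\mbox{$\A$ and $\B$ are LCP}.
\]
In \cite{ET} the first implication is obtained by differentiating the
option price at maturity. This requires the price to have four spatial
derivatives up to that time, which is shown using existence and
uniqueness theorems for viscosity solutions and two applications of
parabolic regularity theory. The equivalence is proved separately, by
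cutting off test functions, restoring their convexity with radial
correctors, and estimating the second derivatives of the errors.

We obtain both parts from one intermediate condition:
\begin{quote}
\emph{If a convex function $f$ is affine on a line segment, then $\M f$
is convex on that segment.}
\end{quote}
It follows in a few lines from preservation of convexity, and also from
the LCP property of $\M$. Since convexity on a segment survives pointwise
limits, neither the price nor any error term has to be differentiated.
To isolate $\B$ we apply the condition to a smoothed version of
$(f-\ep)^+$, which the diffusion does not see. To isolate $\A$ we apply
it to a smoothed straddle, for which the jumps are negligible, and then
diagonalize two symmetric matrices. The same ingredients give the main
application in \cite{ET}, the linearity result \cite[Theorem~6.3]{ET},
including the step which is there imported from \cite{EJT}.

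Some of the ideas are borrowed. Looking at the price just before maturity
goes back at least to \cite{JT}. The straddle is suggested by the
familiar fact that a short-dated at-the-money option has a price
proportional to the volatility \cite{BS}; compare also
\cite[Section~3.2]{JP}, where convexity of a one-dimensional diffusion
coefficient appears as a necessary condition for claims depending on two
dates. Inequalities such as (\ref{fourth}) below are standard in this
field, compare \cite{JT} and \cite{BG}. The flattened test function in
Section~\ref{finite} comes from \cite{ET}.

Section~\ref{model} describes the model, and Section~\ref{short} records
the one fact about option prices that we use. The main theorem is proved
in Section~\ref{main}. Its consequences for the diffusion coefficient are
drawn in Section~\ref{diffusion}, and Section~\ref{finite} contains the
linearity result.

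\section{The model and its generator}
\label{model}

The vector $X$ of stock prices takes values in $\R_+^n=(0,\infty)^n$ and
solves
\[
dX=\beta(X(t-),t)\,dW+\int_0^1\phi(X(t-),t,z)\,\tilde N(dt,dz).
\]
Here $W$ is a Brownian motion in $\R^n$, and $\tilde N$ is a compensated
Poisson random measure on $[0,T]\times[0,1]$ with intensity
$\lambda(t)\,dt\,dz$. We write $\beta_i$ for the $i$th row of the
$n\times n$ matrix $\beta$, and we put $a=\beta\beta^*/2$, where $*$
denotes transposition. The following hypotheses are in force throughout.
They are all contained in (A1)--(A7) of \cite{ET}.
\begin{itemize}
\item[(H1)] $\lambda\geq0$ is continuous, and $\beta$ is continuous in
$(x,t)$ and $C^2$ in $x$.
\item[(H2)] $\phi$ is measurable, continuous in $(x,t)$ and $C^2$ in $x$.
Its first and second $x$-derivatives are locally bounded, uniformly in
$z$.
\item[(H3)] There are constants $D>0$ and $\gamma>-1$ such that
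$|\beta_i|^2+\phi_i^2\leq Dx_i^2$ and $\phi_i>\gamma x_i$ for all $i$.
\item[(H4)] $\beta$ and $\phi$ are Lipschitz in $x$, uniformly in $t$ and
$z$.
\end{itemize}
It is standard that the equation then has a unique solution from each
starting point, and that $\sup_s|X(s)|$ has finite moments of all orders,
see \cite{GS}. By (H3), each $X_i$ is a positive stochastic exponential.

\begin{definition}
The model is convexity preserving if $x\mapsto E_{x,t}\,g(X(T_0))$ is
convex whenever $0\leq t\leq T_0\leq T$ and $g:\R_+^n\to\R$ is convex
with at most polynomial growth.
\end{definition}

The generator of $X$ is $\M=\A+\B$, where
\begin{align*}
\A f(x,t)&=\sum_{i,j=1}^n a_{ij}(x,t)f_{x_ix_j}(x),\\
\B f(x,t)&=\lambda(t)\int_0^1\big(f(x+\phi)-f(x)-\phi\cdot\nabla f(x)\big)
\,dz,\qquad \phi=\phi(x,t,z).
\end{align*}
As in \cite{ET}, the test functions are the convex members of
$C^4_\alpha(\R_+^n)\cap C^2_{pol}(\R_+^n)$, and we call this class $\C$.
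Thus $f\in\C$ has locally H\"older continuous fourth derivatives, and its
derivatives of order at most two grow at most polynomially. By (H3), the
points $x+\phi$ stay in a compact subset of $\R_+^n$ when $x$ does.
Hence, for $f\in\C$, the functions $\A f$ and $\B f$ are continuous in
$(x,t)$ and $C^2$ in $x$, and we may differentiate under the integral
sign.

The derivative along $v\in\R^n$ is written $\partial_vf$ or $f_v$, and
$e_1,\dots,e_n$ are the coordinate vectors. The word \emph{increasing} is
used in the weak sense.

\section{Short-time behaviour of the value function}
\label{short}

The next lemma, which is Dynkin's formula in differential form, takes the
place of the regularity theory in \cite[Section~3]{ET}.

\begin{lemma}
\label{dynkin}
For $f\in\C$, $x\in\R_+^n$ and $t<T$,
\[
\lim_{\tau\downarrow0}\frac{E_{x,t}f(X(t+\tau))-f(x)}{\tau}=\M f(x,t).
\]
\end{lemma}

\begin{proof}
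By polynomial growth and the moment bounds, the stochastic integrals in
It\^o's formula for $f(X)$ are martingales. The quotient therefore equals
\[
E_{x,t}\,\frac1\tau\int_t^{t+\tau}\M f(X(s),s)\,ds.
\]
Now $\M f$ is continuous and of polynomial growth, and $X$ is
right-continuous, so dominated convergence applies.
\end{proof}

\section{The LCP condition and convexity along segments}
\label{main}

\begin{definition}
Let $\mathcal D$ be one of $\M$, $\A$ and $\B$. We say that $\mathcal D$
is LCP at $(x,t)$ if $\partial_v^2(\mathcal Df)(x,t)\geq0$ whenever
$v\neq0$, $f\in\C$ and $f_{vv}(x)=0$.
\end{definition}

Without (iv), the following is Theorem~4.2 of \cite{ET}.

\begin{theorem}
\label{key}
For the statements
\begin{itemize}
\item[(i)] the model is convexity preserving;
\item[(ii)] $\M$ is LCP at every point of $\R_+^n\times[0,T]$;
\item[(iii)] $\A$ and $\B$ are LCP at every point of $\R_+^n\times[0,T]$;
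\item[(iv)] if $f\in\C$ is affine on a line segment $I\subset\R_+^n$,
then $\M f(\cdot,t)$ is convex on $I$ for every $t\in[0,T]$;
\end{itemize}
we have {\rm (i)$\implies$(ii)$\iff$(iii)$\iff$(iv)}.
\end{theorem}

\begin{remark}
In \cite{ET} it is also assumed that $\beta$ is non-singular and that
$\phi\neq0$ for almost every $z$. Neither assumption is needed here.
\end{remark}

\begin{proof}
Let $f\in\C$ be affine on a segment $I$ with direction $v$. If (i) holds,
then the quotient in Lemma~\ref{dynkin} is convex on $I$, being a convex
function minus an affine one. So is its limit $\M f(\cdot,t)$, and the
case $t=T$ follows by continuity. If instead (ii) holds, then
$\partial_v^2(\M f)\geq0$ on $I$, because $f_{vv}=0$ on $I$. Thus each of
(i) and (ii) implies (iv). Addition gives (iii)$\implies$(ii), and
(iv)$\implies$(iii) is the content of
Lemmas~\ref{jump}--\ref{algebra} below.
\end{proof}

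We make two preparations. First, if $f\in\C$ and $f_{vv}(x)=0$, then
\begin{equation}
\label{flat}
\nabla f_v(x)=0\quad\mbox{and}\quad\nabla f_{vv}(x)=0,
\end{equation}
since the Hessian is positive semi-definite and $f_{vv}\geq0$ has a
minimum at $x$. Second, by mollifying $(r-2)^+$ we obtain a smooth,
convex and increasing function $\chi$ on $\R$ with
\[
\chi(r)=0\ \mbox{ for }r\leq1,\qquad\chi(r)=r-2\ \mbox{ for }r\geq3.
\]
It satisfies $0\leq\chi'\leq1$, and $|\chi(r)-r|\leq2$ for $r\geq0$. From
now on $t$ is fixed and mostly omitted from the notation.

\begin{lemma}
\label{jump}
If {\rm(iv)} holds, then $\B$ is LCP at every point.
\end{lemma}

\begin{proof}
Let $f\in\C$ and $f_{vv}(x)=0$. As $\B$ annihilates affine functions, we
may subtract the tangent plane at $x$. Then $f\geq0$, and by (\ref{flat})
and Taylor's formula both $f$ and $\nabla f$ are $o(h^2)$ at the three
points $x$ and $x\pm hv$ as $h\downarrow0$. Put
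\[
\ep=h^3+\max\{f(x-hv),f(x+hv)\}=o(h^2),\qquad g=\ep\,\chi(f/\ep).
\]
Then $g\in\C$ and $|f-g|\leq2\ep$ everywhere. By convexity, $f<\ep$ on
the segment $I$ from $x-hv$ to $x+hv$, so $g$ vanishes in a neighbourhood
of $I$. At each of the three points $y$ we therefore have
\[
\B f(y)-\M g(y)=\lambda\int_0^1\big((f-g)(y+\phi)-f(y)
-\phi\cdot\nabla f(y)\big)\,dz=o(h^2).
\]
By (iv), $\M g$ is convex on $I$. Hence
\[
\B f(x+hv)-2\B f(x)+\B f(x-hv)\geq-o(h^2),
\]
which gives $\partial_v^2(\B f)(x)\geq0$.
\end{proof}

\begin{lemma}
\label{straddle}
Suppose that {\rm(iv)} holds. Let $x\in\R_+^n$, $v\neq0$ and
$\xi\perp v$, and put $q(s)=\xi^*a(x+sv)\xi$. Then
\begin{equation}
\label{Q}
q''(0)+2c\,q'(0)+2c^2q(0)\geq0\quad\mbox{for all }c\in\R.
\end{equation}
\end{lemma}

\begin{proof}
Choose an affine function $\ell$ with $\ell(x+sv)=1-cs$, and a segment
$I=\{x+sv:|s|\leq s_0\}\subset\R_+^n$ on which $\ell>3/4$. The function
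$\rho=(2+\chi(4\ell))/4$ is smooth and convex with bounded first and
second derivatives. It satisfies $\rho\geq1/2$, and $\rho=\ell$ near $I$.
For $0<\delta\leq1$ consider the smoothed straddle
\[
f(y)=\sqrt{p(y)^2+\delta^2\rho(y)^2},\qquad p(y)=\xi\cdot(y-x).
\]
This is the Euclidean norm of a pair of non-negative convex functions,
$|p|$ and $\delta\rho$, so it is convex. It is smooth with bounded first
and second derivatives, so $f\in\C$. Its Lipschitz constant is at most
$|\xi|+|\nabla\ell|$, whence $\B f$ is bounded on $I$ uniformly in
$\delta$.

Near $I$ we have $f=\delta\ell+p^2/(f+\delta\ell)$, and $p=0$ on $I$.
Thus on $I$ the function $f$ equals the affine function $\delta\ell$, and
its Hessian equals $\xi\xi^*/(\delta\ell)$. Consequently
\[
\delta\,\M f(x+sv)=\frac{q(s)}{1-cs}+O(\delta),\qquad|s|\leq s_0.
\]
The left-hand side is convex in $s$ by (iv). Letting $\delta\downarrow0$
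shows that $q(s)/(1-cs)$ is convex, and its second derivative at $s=0$ is
the expression in (\ref{Q}).
\end{proof}

\begin{lemma}
\label{algebra}
If {\rm(\ref{Q})} holds at $x$ for all $v\neq0$ and $\xi\perp v$, then
$\A$ is LCP at $x$.
\end{lemma}

\begin{proof}
Let $f\in\C$ and $f_{vv}(x)=0$. Denote by $H$, $H'$ and $H''$ the
Hessians at $x$ of $f$, $f_v$ and $f_{vv}$. With $a$, $a'=\partial_va$
and $a''=\partial_v^2a$ evaluated at $x$,
\begin{equation}
\label{trace}
\partial_v^2(\A f)(x)=\tr(a''H+2a'H'+aH'').
\end{equation}
We may assume that $H$ is positive definite on $v^\perp$: otherwise add
$\ep|Py|^2$ to $f(y)$, where $P$ is the orthogonal projection onto
$v^\perp$, and let $\ep\downarrow0$ at the end. By (\ref{flat}),
$Hv=H'v=0$. We can therefore diagonalize $H$ and $H'$ simultaneously as
\[
H=\sum_k\xi_k\xi_k^*,\qquad H'=\sum_kc_k\,\xi_k\xi_k^*,
\]
where $\xi_1,\dots,\xi_{n-1}$ is a basis of $v^\perp$. (Apply $H^{1/2}$
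to an orthonormal eigenbasis of $H^{-1/2}H'H^{-1/2}$ on $v^\perp$. For
$n=1$ the sums are empty.)

For $w,\eta\in\R^n$, convexity and (\ref{flat}) give, as $r\to0$,
\[
0\leq\partial_{v+r\eta}^2f(x+rw)
=r^2\big(\tfrac12w^*H''w+2\eta^*H'w+\eta^*H\eta\big)+o(r^2).
\]
Given $w$, choose $\eta$ with $\xi_k\cdot\eta=-c_k\,\xi_k\cdot w$ for all
$k$. The bracket becomes $\frac12w^*H''w-\sum_kc_k^2(\xi_k\cdot w)^2$, so
\begin{equation}
\label{fourth}
H''\geq2\sum_kc_k^2\,\xi_k\xi_k^*
\end{equation}
as quadratic forms. Put $q_k(s)=\xi_k^*a(x+sv)\xi_k$. Since $a$ is
positive semi-definite, (\ref{trace}), (\ref{fourth}) and (\ref{Q}) yield
\[
\partial_v^2(\A f)(x)\geq
\sum_k\big(q_k''(0)+2c_kq_k'(0)+2c_k^2q_k(0)\big)\geq0.\qedhere
\]
\end{proof}

\section{A description of LCP diffusions}
\label{diffusion}

In the rest of the paper we assume, as in \cite{ET}, that $\beta(x,t)$ is
everywhere non-singular. Necessary and sufficient conditions on the
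coefficients of a diffusion are known from \cite{JT} and \cite{LM}. The
lemmas above give such a condition in a form which is easy to apply.

\begin{theorem}
\label{criterion}
The operator $\A$ is LCP at every point if and only if, for all $t$ and
$\xi$, the function $x\mapsto|\beta(x,t)^*\xi|$ is convex along each line
orthogonal to $\xi$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{key} and Lemmas~\ref{straddle} and~\ref{algebra} to
the model with $\lambda=0$. They show that $\A$ is LCP everywhere exactly
when (\ref{Q}) holds everywhere. For $\xi\neq0$ we have
$q=|\beta^*\xi|^2/2>0$, and the minimum over $c$ of the expression in
(\ref{Q}) is $q''-(q')^2/(2q)=2\sqrt q\,(\sqrt q\,)''$.
\end{proof}

The next result supplies what \cite{ET} takes from the proof of
\cite[Theorem~2.3]{EJT}.

\begin{corollary}
\label{vol}
Let $n\geq2$, let each row $\beta_i$ depend on $x_i$ and $t$ only, and
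suppose that $\A$ is LCP at every point. Fix $t$ and put
$b_i(x_i)=\beta_i(x_i,t)/x_i$. Then $b_i(x_i)\cdot b_j(x_j)$ is constant
for $i\neq j$, and each $|b_i|$ is increasing.
\end{corollary}

\begin{proof}
Let $i\neq j$. Taking $v=e_i+\ep e_j$, $\xi=\ep e_i-e_j$ and $c=0$ in
(\ref{Q}), we get
\[
0\leq\partial_v^2\big(\ep^2a_{ii}-2\ep a_{ij}+a_{jj}\big)
=-2\ep\,(a_{ij})_{x_ix_i}+O(\ep^2),
\]
since $a_{jj}$ does not depend on $x_i$. As $\ep$ may have either sign,
$a_{ij}$ is affine in $x_i$, and by (H3) it tends to $0$ with $x_i$. Thus
$b_i\cdot b_j=2a_{ij}/(x_ix_j)$ is independent of $x_i$, and by symmetry
also of $x_j$.

Next take $v=x_ie_i+x_je_j$ and $\xi=e_i/x_i-e_j/x_j$.
Theorem~\ref{criterion} shows that
\[
s\mapsto s\,|b_i(sx_i)-b_j(sx_j)|
\]
is convex on $(0,\infty)$. It tends to $0$ with $s$, so
$|b_i(sx_i)-b_j(sx_j)|^2$ is increasing in $s$. The cross term in this
square is constant. Writing $\sigma_i=|b_i|^2$ and differentiating at
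$s=1$, we obtain
\[
x_i\sigma_i'(x_i)+x_j\sigma_j'(x_j)\geq0\quad\mbox{for all }x_i,x_j>0.
\]
If $\sigma_i'$ were negative somewhere, then $x_j\sigma_j'(x_j)$ would
have a positive lower bound, and $\sigma_j$ would be unbounded. This
contradicts (H3).
\end{proof}

\section{Models with finitely many jump sizes}
\label{finite}

We now assume in addition that $z\mapsto\phi(x,t,z)$ has finite range for
each $(x,t)$. The first assertion below corresponds to
\cite[Theorem~6.2]{ET}.

\begin{theorem}
\label{jumpvol}
Suppose that $\B$ is LCP at every point. Fix $i$ and a time $t$ with
$\lambda(t)>0$, and put
\[
\psi(x,z)=\frac{\phi_i(x,t,z)}{x_i},\qquad m(x)=\int_0^1\psi(x,z)^2\,dz.
\]
Then $m$ is increasing in $x_i$. If $m$ does not depend on $x_i$, then
$\psi(\cdot,z)$ is constant for almost every $z$.
\end{theorem}

\begin{proof}
Fix $x$, and let $S$ be the finite set consisting of $x_i$ and the values
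of $x_i+\phi_i(x,t,z)$. Choose a smooth increasing function $G$ on $\R$
which equals the constant $r-x_i$ near each $r\in S$, and with $G'$ of
compact support. Then $f(y)=\int_{x_i}^{y_i}G$ belongs to $\C$ and
vanishes near $x$. Since $G'=0$ on $S$, the LCP condition gives, for
every $v$,
\[
0\leq\partial_v^2(\B f)(x)=\lambda\int_0^1\phi_i\,\partial_v^2\phi_i\,dz.
\]
Substituting $\phi_i=x_i\psi$ and using $m_v=2\int\psi\psi_v\,dz$ and
$m_{vv}=2\int(\psi\psi_{vv}+\psi_v^2)\,dz$, we find
\begin{equation}
\label{m}
2x_iv_i\,m_v+x_i^2\,m_{vv}\geq2x_i^2\int_0^1\psi_v^2\,dz\geq0.
\end{equation}
For $v=e_i$ this shows that $x_i^2m_{x_i}$ is increasing in $x_i$. If it
were negative at some point, then $m$ would tend to infinity as
$x_i\downarrow0$, contradicting (H3). Hence $m_{x_i}\geq0$.

If $m$ is independent of $x_i$, then $m_v$ and $m_{vv}$ are independent
of $v_i$. As $v_i$ is arbitrary in (\ref{m}), we get $m_v=0$ for all $v$,
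so $m$ is constant. Now (\ref{m}) shows that, for each $x$, the gradient
$\nabla\psi(x,z)$ vanishes for almost every $z$. To finish, let $x$ run
through a countable dense set and use the continuity of
$\nabla\psi(\cdot,z)$.
\end{proof}

We arrive at Theorem~6.3 of \cite{ET}.

\begin{theorem}
\label{linear}
Let $n\geq2$, and let each row $\beta_i$ depend on $x_i$ and $t$ only.
Suppose that for each $i$ and $t$ the total volatility
\[
\frac1{x_i}\Big(|\beta_i(x_i,t)|^2
+\lambda(t)^2\int_0^1\phi_i(x,t,z)^2\,dz\Big)^{1/2}
\]
can be increasing in $x_i$ only if it is constant in $x_i$. If the model
is convexity preserving, then there are functions $\gamma_{ij}$ and
$\gamma_i$ such that
\[
\beta_{ij}(x_i,t)=x_i\gamma_{ij}(t)
\]
for all $t$ and, whenever $\lambda(t)>0$,
\[
\phi_i(x,t,z)=x_i\gamma_i(t,z)\quad\mbox{for all $x$ and almost every $z$}.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{key}, $\A$ and $\B$ are LCP at every point. Fix $t$ and
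$i$. The square of the total volatility is $|b_i|^2+\lambda^2m$, and both
terms are increasing in $x_i$ by Corollary~\ref{vol} and
Theorem~\ref{jumpvol}. By hypothesis the sum is then constant in $x_i$,
and hence so is each term. If $\lambda(t)>0$, the form of $\phi_i$ now
follows from Theorem~\ref{jumpvol}.

It remains to consider $b_i$. Freeze $x_j$ for $j\neq i$. By
Corollary~\ref{vol}, the vector $b_i(x_i)$ has constant inner products
with the $n-1$ linearly independent vectors $b_j(x_j)$, so it lies on a
fixed line. Its length is constant as well, so it takes at most two
values. Being continuous, it is constant.
\end{proof}

\begin{remark}
The proviso $\lambda(t)>0$ is tacit in \cite{ET} and cannot be omitted,
since $\phi$ has no effect on a model with $\lambda\equiv0$. As observed
in \cite{ET}, models with coefficients of the above form do preserve
convexity, because $X(T_0)$ then depends linearly on the starting point.
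\end{remark}

\end{document}
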